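\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Fullness and $q$-deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which mixed $q$-Gaussian algebras with bounded generators are full factors, for any countable index set $I$ and with the values $|q_{ij}|=1$ allowed. Such a factor is full exactly when $\sup_{j\notin F}\min_{i\in F}|q_{ij}|<1$ for some finite $F\subset I$. We also prove that every twisted Araki-Woods algebra given by a compatible, braided, crossing symmetric twist of norm less than one is a full factor as soon as the one-particle space has dimension at least two, and we compute its type.
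\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is central sequences in von Neumann algebras acting on deformed Fock spaces. The basic examples are the $q$-Gaussian algebras of Bo\.zejko and Speicher \cite{BS91}, and we consider two larger families. The mixed $q$-Gaussian algebras \cite{BS94} replace $q$ by a symmetric matrix with entries $q_{ij}\in[-1,1]$. The twisted Araki-Woods algebras of Correa da Silva and Lechner \cite{CL} replace it by a solution $T$ of the Yang-Baxter equation and allow a non-tracial vacuum. They include Hiai's $q$-Araki-Woods algebras \cite{Hi}.

Ricard \cite{Ri} proved that $q$-Gaussian algebras with at least two generators are factors. Skalski and Wang \cite{SW} extended this to mixed $q$-Gaussian algebras with $\sup|q_{ij}|<1$, and to $q$-Araki-Woods algebras with an invariant vector. Recently H.~Yang \cite{HY} computed the centre of every mixed $q$-Gaussian algebra. On the non-tracial side, factoriality was settled for $q$-Araki-Woods algebras in \cite{KSW}, after \cite{BMRW}, and for their mixed version in \cite{Ku}. For a general twist with $\|T\|<1$ it was proved by Z.~Yang \cite{ZY} in finite dimension. In infinite dimension it was known under additional hypotheses, see \cite{Kr00,KRW} and the discussion in \cite{ZY}. One obstacle is that $T$ need not restrict to any smaller one-particle space.

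Less is known about the stronger property of fullness. It holds for $q$-Gaussian and $q$-Araki-Woods factors \cite{Sn,MS,HI,KW}. It follows from \cite{ZY} and \cite{Ne} for finite-dimensional twists with $\|T\|<1$ when the type is not $\mathrm{III}_1$. Finite families whose off-diagonal parameters lie in $\{0,1\}$ give graph products, whose fullness is characterised in \cite{CSH}.

We prove two results, each of which contains the factoriality theorem of \cite{SW} for mixed $q$-Gaussian algebras. Theorem \ref{thm:mixed} characterises the full factors among all mixed $q$-Gaussian algebras with bounded generators, that is, with $q_{ii}<1$. With finitely many generators every such factor is full. With infinitely many, fullness is decided by a uniform condition on the matrix. We do not settle the case $q_{ii}=1$, which is allowed in the factoriality theorem of \cite{HY}. Theorem \ref{thm:twisted} says that twisted Araki-Woods algebras with $\|T\|<1$ are full factors in every dimension at least two, with no further hypothesis. To our knowledge, in infinite dimension even their factoriality is new.

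Several ideas come from earlier work. Conjugation by weakly null unitaries is the method of \cite{Ri,SW}. The graph, the two kinds of reference algebra and the propagation along edges in Section 3 are taken from \cite{HY}. What we add there is a decay estimate in operator norm. Combined with averaging in the manner of Powers \cite{Po}, it controls a whole sequence rather than a single element. In Section 4, comparing many left and right creation operators goes back to \'Sniady \cite{Sn} (see also \cite{Kr06,HI}), and products of vectors with reciprocal modular eigenvalues are used in \cite{BMRW,KW}. Our argument in finite dimension uses a Haagerup type estimate in the spirit of \cite{No}.

Inner products are linear in the second variable, and Hilbert spaces are separable. A bounded sequence $(x_n)$ in a von Neumann algebra $M$ with a faithful normal state $\varphi$ is \emph{central} if $[x_n,y]\to0$ $*$-strongly for all $y\in M$. It is \emph{trivial} if $x_n-\varphi(x_n)1\to0$ $*$-strongly. If all central sequences are trivial then $M$ is a full factor, and the converse holds when $\varphi$ is a trace \cite{Co74}. Adjoints of central sequences are central, so it is enough to check that $(x_n-\varphi(x_n)1)\Omega\to0$ for all of them, where $\Omega$ is the GNS vector. Section 2 contains two general lemmas. The first is applied to mixed $q$-Gaussian algebras in Section 3, the second to twisted Araki-Woods algebras in Section 4.

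\section{Two averaging lemmas}

Neither of the following statements involves Fock spaces.

\begin{lem}\label{lem:avg}
Let $u,v$ be commuting unitaries on a Hilbert space, and let $a$ be a bounded operator such that $va^*=a^*v$ and $\|a^*u^ma\|\to0$ as $m\to\infty$. If $(\xi_n)$ is a bounded sequence of vectors with $(u-v)\xi_n\to0$, then $a^*\xi_n\to0$.
\end{lem}

\begin{proof}
Fix $d\ge1$ and choose $p\geq1$ with $\|a^*u^ma\|\le1/d$ for $|m|\ge p$. The row $X=(u^pa,u^{2p}a,\dots,u^{dp}a)$ satisfies $\|X^*X\|\le\|a\|^2+1$. Hence
\[
\sum_{k=1}^d\|a^*u^{-kp}\xi_n\|^2\le(\|a\|^2+1)\|\xi_n\|^2 .
\]
For each $k$ we have $(u^{-kp}-v^{-kp})\xi_n\to0$ and $\|a^*v^{-kp}\xi_n\|=\|a^*\xi_n\|$. So $d\limsup_n\|a^*\xi_n\|^2$ is bounded independently of $d$.
\end{proof}

\begin{lem}\label{lem:HS}
Let $(a_i),(b_j),(a'_{i'}),(b'_{j'})$ be finite families in a C*-algebra such that every $b_j^*$ commutes with every $a'_{i'}$. Assume that $\|\sum_ia_ia_i^*\|\le C$, and likewise for the other three families. Let $A_1,\dots,A_d$ and $B_1,\dots,B_d$ be scalar matrices such that $\|\sum_kt_kA_k\|_{\HS}\le C$ and $\|\sum_kt_kB_k\|_{\HS}\le C$ for all unit vectors $t\in\mathbb C^d$. Then
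\[
\Big\|\sum_{k=1}^d\Big(\sum_{i,j}A_k(i,j)a_ib_j^*\Big)\Big(\sum_{i',j'}B_k(i',j')a'_{i'}b'^{*}_{j'}\Big)\Big\|\le C^4\sqrt d .
\]
\end{lem}

\begin{proof}
The sum equals $X(\sum_kA_k\otimes B_k)Y^*$, where the rows $X=(a_ia'_{i'})_{i,i'}$ and $Y=(b'_{j'}b_j)_{j,j'}$ have norm at most $C$. Let $\mathbf A$ be the matrix whose $k$-th column lists the entries of $A_k$, and define $\mathbf B$ in the same way. The entries of $\sum_kA_k\otimes B_k$ are those of $\mathbf A\mathbf B^{t}$, which has norm at most $C^2$ and rank at most $d$. Hence $\|\sum_kA_k\otimes B_k\|_{\HS}\le C^2\sqrt d$.
\end{proof}

\section{Fullness of mixed $q$-Gaussian algebras}

Let $I$ be a nonempty countable set and $Q=(q_{ij})_{i,j\in I}$ a real symmetric matrix with
\[
|q_{ij}|\le1\quad\text{and}\quad q_{ii}<1\qquad(i,j\in I).
\]
We recall the construction of \cite{BS94}. The facts listed below are standard, and \cite[Section 2.1]{HY} gives an account which includes the boundary values.

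The Fock space $\cF_Q$ is the closed span of vectors indexed by the words $w=i_1\cdots i_n$ over $I$, the empty word being the vacuum $\Omega$. Two words are orthogonal unless they are rearrangements of each other. The creation operators $l_iw=iw$ and $r_iw=wi$ are bounded, precisely because $q_{ii}<1$, and
\[
l_i^*(i_1\cdots i_n)=\sum_{k=1}^n\delta_{i,i_k}\,q_{ii_1}\cdots q_{ii_{k-1}}\;i_1\cdots i_{k-1}i_{k+1}\cdots i_n .
\]
With $K_i(i_1\cdots i_n)=q_{ii_1}\cdots q_{ii_n}\,i_1\cdots i_n$ we have
\begin{equation}\label{eq:rel}
l_i^*l_j=\delta_{ij}+q_{ij}l_jl_i^*,\qquad[l_i^*,r_j]=\delta_{ij}K_i,\qquad[l_i,r_j]=0 .
\end{equation}
The algebra $M=\Gamma_Q$ is the von Neumann algebra generated by the operators $s_i=l_i+l_i^*$. The vacuum is cyclic and defines a faithful trace $\tau$. Right multiplication by $s_i$ is $r_i+r_i^*$, and the conjugation $Jx\Omega=x^*\Omega$ reverses words, so that $Jl_iJ=r_i$. For $A\subset I$ let $M_A$ be generated by $\{s_i:i\in A\}$. The conditional expectation $E_A$ onto $M_A$ acts on $\cF_Q$ as the projection onto the words over $A$.

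If $i\ne j$ and $|q_{ij}|=1$, then $s_is_j=q_{ij}s_js_i$. If $q_{ii}=-1$, then $l_i^2=0$ and $\|l_i\|=1$, so $s_i^2=1$ and every word containing $ii$ is zero. Finally, the element $W(w)\in M$ with $W(w)\Omega=w=i_1\cdots i_n$ is given by the Wick formula \cite{Kr00}
\begin{equation}\label{eq:wick}
W(w)=\sum_{B\subset\{1,\dots,n\}}c_B\prod_{b\in B}l_{i_b}\prod_{a\notin B}l_{i_a}^*,\qquad c_B=\prod_{a\notin B,\ b\in B,\ a<b}q_{i_ai_b},
\end{equation}
where the operator products are taken in increasing order of the indices.

Following \cite{HY}, we make $I$ a graph by declaring $i\ne j$ \emph{adjacent} when $|q_{ij}|<1$. A \emph{reference set} is a set $A$ of one of the two kinds below. It comes with an element $z\in M_A$ and vectors $Z_m$, where $Z_0=\Omega$:
\begin{itemize}
\item[(a)] $A=\{i\}$ with $q_{ii}>-1$, $z=s_i$, and $Z_m=i^m$;
\item[(b)] $A=\{i,k\}$ with $i,k$ adjacent and $q_{ii}=q_{kk}=-1$, $z=s_is_k+s_ks_i$, and $Z_m=(ik)^m+(ki)^m$.
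\end{itemize}
The absence of atoms in the next lemma is known, by \cite[Theorem 1.10]{BKS} in case (a) and by \cite{HY} in case (b). We reprove the latter from the recursion, which we need anyway.

\begin{lem}\label{lem:ref}
The law of $z$ has no atoms, and its monic orthogonal polynomials $p_m$ satisfy $p_m(z)\Omega=Z_m$. Up to positive constants independent of $m$, the norm $\|Z_m\|$ is comparable to $(1-q_{ii})^{-m/2}$ in case \emph{(a)} and to $1$ in case \emph{(b)}.
\end{lem}

\begin{proof}
We have $zZ_0=Z_1$, and we claim that $zZ_m=Z_{m+1}+\gamma_mZ_{m-1}$ for $m\ge1$. In case (a) this is immediate, with $\gamma_m=(1-q_{ii}^m)/(1-q_{ii})$. In case (b) put $c=-q_{ik}$. Deleting an interior letter of an alternating word gives zero, so only the two end letters can be annihilated. This gives
\[
s_iZ_m=(ik)^mi+(1-c^m)(ki)^{m-1}k,\qquad s_k\,(ik)^mi=(ki)^{m+1},
\]
and $s_k\,(ki)^{m-1}k=(ik)^{m-1}+c^{m-1}(ki)^{m-1}$ for $m\ge2$, while $s_k\,k=\Omega$. Adding the same expressions with $i$ and $k$ exchanged proves the claim, with $\gamma_m=(1-c^m)(1+c^{m-1})>0$. The $Z_m$ are orthogonal, so $p_m(z)\Omega=Z_m$ and $\|Z_m\|^2=\gamma_1\cdots\gamma_m$. The norm estimates follow.

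Suppose that in case (b) the law has an atom $\lambda$. Then $|\lambda|\le\|z\|\le2$, and Bessel's inequality gives $v_m:=p_m(\lambda)\to0$. Moreover
\[
v_{m+1}-\lambda v_m+v_{m-1}=\varepsilon_mv_{m-1},
\]
where $\varepsilon_m=1-\gamma_m$ decays exponentially. Let $U_{-1}=0$, $U_0=1$ and $U_{n+1}=\lambda U_n-U_{n-1}$, so that $|U_n|\le n+1$. The sequence $\sum_{n>m}U_{n-m-1}\varepsilon_nv_{n-1}$ has the same left-hand side $\varepsilon_mv_{m-1}$ and tends to zero. It therefore equals $v_m$, since for $|\lambda|\le2$ no nonzero solution of the homogeneous equation tends to zero. Thus $|v_m|\le(\sum_{n>m}n|\varepsilon_n|)\sup_{n\ge m}|v_n|$, and $v_m=0$ for large $m$. Running the recursion backwards contradicts $v_0=1$.
\end{proof}

In particular $W^*(z)$ contains a Haar unitary. The key estimate is the following.

\begin{lem}\label{lem:decay}
Let $A$ be a reference set, let $j\notin A$ be adjacent to a vertex of $A$, and let $u\in W^*(z)$ be a Haar unitary. Then $\|l_j^*u^nl_j\|\to0$ as $n\to\infty$.
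\end{lem}

\begin{proof}
Let $w=i_1\cdots i_n$ be a word over $A$. As $j\notin A$, the relations \eqref{eq:rel} let us move $l_j^*$ and $l_j$ to the middle of each term of \eqref{eq:wick}:
\begin{equation}\label{eq:sandwich}
l_j^*W(w)l_j=q_{ji_1}\cdots q_{ji_n}\sum_Bc_B\Big(\prod_{b\in B}l_{i_b}\Big)\,l_j^*l_j\,\Big(\prod_{a\notin B}l_{i_a}^*\Big).
\end{equation}
We show that $\beta_m=\|l_j^*p_m(z)l_j\|/\|Z_m\|$ decays exponentially. Constants $C$ below do not depend on $m$ or $p$.

In case (a), $\cF_Q$ is the orthogonal sum of the spaces $l_i^n(\ker l_i^*)$, $n\geq0$, and $\|l_i^n\eta\|^2=\gamma_1\cdots\gamma_n\|\eta\|^2$ for $\eta\in\ker l_i^*$. Hence $\|l_i^p\|\le C(1-q_{ii})^{-p/2}$. For $w=i^m$ the sums $\sum_{|B|=p}c_B$ are $q_{ii}$-binomial coefficients, which are uniformly bounded. So \eqref{eq:sandwich} and Lemma \ref{lem:ref} give $\beta_m\le C(m+1)|q_{ij}|^m$.

In case (b) we may assume that $|q_{jk}|<1$. Let $w$ be $(ik)^m$ or $(ki)^m$. The term indexed by $B$ in \eqref{eq:sandwich} vanishes unless the letters outside $B$ alternate. For such a $B$ and $b\in B$, let $t_b$ be the number of $a\notin B$ with $a<b$. At least $\lfloor t_b/2\rfloor$ of these positions carry a letter different from $i_b$, so
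\[
|c_B|\le\prod_{b\in B}|q_{ik}|^{\lfloor t_b/2\rfloor}.
\]
The set $B$ is determined by the multiplicities of the values $0,1,2,\dots$ among the $t_b$, and each multiplicity is at most $2m$. The sum of $|c_B|$ over these $B$ is therefore at most
\[
(2m+1)^2\prod_{t\ge2}\big(1-|q_{ik}|^{\lfloor t/2\rfloor}\big)^{-1}.
\]
Since $\|l_i\|=\|l_k\|=1$, we obtain $\beta_m\le C(2m+1)^2|q_{jk}|^m$.

Now let $x\in W^*(z)$ and write $x\Omega=\sum_m\hat x(m)Z_m/\|Z_m\|$. For words $w,w'$, the coefficient $\langle l_jw,xl_jw'\rangle$ is continuous in $x$ for the $L^2$-norm, because right multiplication by $W(jw')$ is bounded. Hence
\[
l_j^*xl_j=\sum_m\hat x(m)\,\frac{l_j^*p_m(z)l_j}{\|Z_m\|},\qquad\|l_j^*xl_j\|\le\sum_m|\hat x(m)|\beta_m .
\]
For $x=u^n$ the coefficients are bounded by $1$, and each tends to zero as $n\to\infty$. The lemma follows by dominated convergence.
\end{proof}

Call a vertex $j$ \emph{inactive} if $l_j^*x_n\Omega\to0$ for every central sequence $(x_n)$ in $M$.

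\begin{lem}\label{lem:inactive}
\emph{(1)} A vertex $j$ as in Lemma \ref{lem:decay} is inactive.

\emph{(2)} If $j$ is inactive, then $(1-K_j)x_n\Omega\to0$ for every central sequence $(x_n)$, and all vertices adjacent to $j$ are inactive.
\end{lem}

\begin{proof}
Let $(x_n)$ be central and put $\xi_n=x_n\Omega$.

(1) Let $v$ be right multiplication by $u$. It lies in the von Neumann algebra generated by $\{r_i+r_i^*:i\in A\}$, so it commutes with $l_j^*$ by \eqref{eq:rel}. As $(u-v)\xi_n=[u,x_n]\Omega\to0$, Lemma \ref{lem:avg} applies with $a=l_j$.

(2) We have $l_j^*\xi_n\to0$ and also $r_j^*\xi_n=Jl_j^*x_n^*\Omega\to0$. Since $[s_j,x_n]\Omega\to0$, it follows that $(l_j-r_j)\xi_n\to0$. Now apply $l_j^*$ and use the identity
\[
l_j^*(l_j-r_j)=1-K_j+(q_{jj}l_j-r_j)l_j^*
\]
to get $(1-K_j)\xi_n\to0$. Let $i$ be adjacent to $j$ and let $\Pi_i$ be the projection onto the words containing $i$. It commutes with $K_j$, and $\|K_j\Pi_i\|\le|q_{ij}|<1$. Hence $\Pi_i\xi_n\to0$, and $l_i^*\xi_n=l_i^*\Pi_i\xi_n\to0$.
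\end{proof}

We can now prove the first main result.

\begin{thm}\label{thm:mixed}
Let $I$ be countable, and let $Q$ be real symmetric with $|q_{ij}|\le1$ and $q_{ii}<1$. Then $\Gamma_Q$ is a full factor if and only if it is a factor and the following condition holds:
\begin{itemize}
\item[(U)] there are a finite set $F\subset I$ and $\delta>0$ such that for every $j\notin F$ some $i\in F$ satisfies $|q_{ij}|\le1-\delta$.
\end{itemize}
In particular, if $I$ is finite and $\Gamma_Q$ is a factor, then it is full.
\end{thm}

\begin{proof}
Assume that $M$ is a factor and that (U) holds. Let $I_0$ be the set of isolated vertices. It is contained in $F$, so it is finite. If a reference set is a whole connected component, then $z$ commutes or anticommutes with every generator. Then $z^2$ is central, and it is not a scalar by Lemma \ref{lem:ref}. So this does not happen. Consequently $q_{ii}=-1$ for $i\in I_0$, and $M_{I_0}$ is finite-dimensional.

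Every component with at least two vertices contains a reference set: either some diagonal entry exceeds $-1$, or any edge will do. This set is not the whole component, so some vertex outside it is adjacent to it. By Lemma \ref{lem:inactive}, every vertex of $I\setminus I_0$ is inactive.

Let $F'$ consist of the vertices of $F\setminus I_0$ together with one neighbour of each. After decreasing $\delta$, every $k\in I\setminus I_0$ has a neighbour $j\in F'$ with $|q_{jk}|\le1-\delta$. So on any word containing a letter outside $I_0$, one of the operators $K_j$, $j\in F'$, acts as a scalar of modulus at most $1-\delta$. For a central sequence $(x_n)$ this yields
\[
\delta^2\|x_n-E_{I_0}(x_n)\|_2^2\le\sum_{j\in F'}\|(1-K_j)x_n\Omega\|^2\longrightarrow0 .
\]
The bounded sequence $(E_{I_0}(x_n))$ lies in a finite-dimensional algebra. Each of its cluster points is central in $M$, hence scalar. Thus $(x_n)$ is trivial.

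Conversely, assume that (U) fails, and let $(F_n)$ be finite sets increasing to $I$. For each $n$ there are infinitely many $j\notin F_n$ with $|q_{ij}|>1-1/n$ for all $i\in F_n$, since otherwise adding them to $F_n$ would give (U). Choose two of them, $j\ne k$, such that $q_{ij}$ and $q_{ik}$ have the same sign for every $i\in F_n$. Put $x_n=s_js_k$. Then $\tau(x_n)=0$, $\|x_n\|_2=1$, and for $i\in F_n$
\[
\|[s_i,x_n]\|_2^2=\|ijk-jki\|^2=2-2q_{ij}q_{ik}\le4/n .
\]
The sequence $(x_n)$ may be unbounded, so we truncate it. The moment $\tau(s_j^8)$ is a sum of $105$ terms of modulus at most one, so H\"older's inequality gives $\sup_n\|x_n\|_4<\infty$. Let $h_n$ be the real or the imaginary part of $x_n$, and let $f_R(t)=\max(-R,\min(t,R))$. As $f_R$ is $1$-Lipschitz, the joint functional calculus of left and right multiplication by $h_n$ gives $\|[s_i,f_R(h_n)]\|_2\le\|[s_i,h_n]\|_2$. So $(f_R(h_n))_n$ is a central sequence, while $\|h_n-f_R(h_n)\|_2\le\|h_n\|_4^2/R$. If $M$ were a full factor, letting $R\to\infty$ would give $\|h_n-\tau(h_n)\|_2\to0$ for both choices of $h_n$. This contradicts $\tau(x_n)=0$ and $\|x_n\|_2=1$.
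\end{proof}

Factoriality can itself be read off from $Q$. By \cite{HY} it holds if and only if no reference set is a connected component, $q_{ii}\neq1$ for isolated $i$, and no nonempty finite $A\subset I_0$ satisfies $\prod_{j\in A\setminus\{k\}}q_{jk}=1$ for all $k\in I$. For example, take $I=\mathbb N$ and $q_{ii}=0$. The off-diagonal entries $q_{ij}=1-2^{-\min(i,j)}$ give a full factor, whereas $q_{ij}=1-2^{-\max(i,j)}$ give a factor with property $\Gamma$.

\section{Fullness of twisted Araki-Woods algebras}

We now turn to the algebras of \cite{CL}. Let $H$ be a standard subspace of a complex Hilbert space $\cH$, with Tomita operator $S=J\Delta^{1/2}$, so that $S^*=J\Delta^{-1/2}$ and $J\Delta J=\Delta^{-1}$. Let $T$ be a self-adjoint operator on $\cH\otimes\cH$ with $q=\|T\|<1$, and write $T_k$ for $T$ acting on the legs $k,k+1$. We assume that $T$ is
\begin{itemize}
\item \emph{compatible}: it commutes with $\Delta^{\mathrm it}\otimes\Delta^{\mathrm it}$ for all $t\in\mathbb R$;
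\item \emph{braided}: $T_1T_2T_1=T_2T_1T_2$;
\item \emph{crossing symmetric}: $(\langle S\alpha|\otimes1)T(\psi\otimes\beta)=(1\otimes\langle S^*\beta|)T(\alpha\otimes\psi)$ for all $\alpha\in\dom S$, $\psi\in\cH$ and $\beta\in\dom S^*$.
\end{itemize}
This form of crossing symmetry is equivalent to that of \cite{CL}, see \cite[Section 2.3]{ZY}. For compatible $T$, the last two conditions say exactly that the vacuum is separating \cite[Corollary 3.23]{CL}. Taking for $T$ a scalar multiple of the flip gives the $q$-Araki-Woods algebras. Taking $\Delta=1$ and $T(e_i\otimes e_j)=q_{ij}e_j\otimes e_i$ gives the mixed $q$-Gaussian algebras with $\sup|q_{ij}|<1$.

Put $R_n=1+T_1+T_1T_2+\dots+T_1\cdots T_{n-1}$, $P_1=1$ and $P_n=(1\otimes P_{n-1})R_n$. Let $\cF_n$ be $\cH^{\otimes n}$ with the inner product $\langle\cdot,P_n\cdot\rangle$, let $\cF_0=\mathbb C\Omega$, and let $\cF=\bigoplus_{n\geq0}\cF_n$. By \cite{Bo,No} there are constants $\omega_q,C_q>0$ depending only on $q$ such that
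\begin{equation}\label{eq:P}
P_{n+1}\ge\omega_q\,1\otimes P_n,\qquad P_{a+b}\le C_q\,P_a\otimes P_b .
\end{equation}
Thus the concatenation maps $\mu_{a,b}:\cF_a\otimes\cF_b\to\cF_{a+b}$ have norm at most $C_q^{1/2}$. In particular $l(\zeta)v=\zeta\otimes v$ and $r(\zeta)v=v\otimes\zeta$ are bounded for $\zeta\in\cF_a$. For $g\in\cH$ we have on $\cF_n$
\begin{equation}\label{eq:ann}
l(g)^*=(\langle g|\otimes1)R_n,\qquad r(g)^*=(1\otimes\langle g|)(1+T_{n-1}+\dots+T_{n-1}\cdots T_1).
\end{equation}
Hence for $g,h\in\cH$ the commutator $K(g,h)=[l(g)^*,r(h)]$ and its adjoint $[r(h)^*,l(g)]$ act on $v\in\cF_n$ by
\[
K(g,h)v=(\langle g|\otimes1)T_1\cdots T_n(v\otimes h),\qquad K(g,h)^*v=(1\otimes\langle h|)T_n\cdots T_1(g\otimes v).
\]
By the braid relation $T_1\cdots T_n$ intertwines $P_n\otimes1$ with $1\otimes P_n$, so $\|K(g,h)|_{\cF_n}\|\le q^n\|g\|\|h\|$.

The twisted Araki-Woods algebra $M=\mathcal L_T(H)$ is generated by the operators $s(\alpha)=l(\alpha)+l(S\alpha)^*$ with $\alpha\in\dom S$. Let $\varphi$ be the vacuum state, $\sigma$ its modular group and $S_\Omega=J_\Omega\Delta_\Omega^{1/2}$ its Tomita operator. By \cite[Proposition 3.25]{CL}, $\Delta_\Omega^{\mathrm it}$ acts on $\cF_n$ as $(\Delta^{\mathrm it})^{\otimes n}$, and $J_\Omega$ acts as $J^{\otimes n}$ followed by reversal. So $M'$ is generated by the operators $s'(\beta)=r(\beta)+r(S^*\beta)^*$ with $\beta\in\dom S^*$. The relation $[s(\alpha),s'(\beta)]=0$ reads
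\begin{equation}\label{eq:K}
K(S\alpha,\beta)=K(\alpha,S^*\beta)^* .
\end{equation}

When $\Delta$ is unbounded, the operator $l(\alpha)+l(S\alpha)^*$ and its right counterpart cannot be controlled at the same time. We use quadratic elements instead, corrected so that their number-preserving part is explicit. For $f,e\in\cH$ write
\[
f\diamond e=(1+T)^{-1}(f\otimes e).
\]

\begin{lem}\label{lem:quad}
For $f,e\in\dom S\cap\dom S^*$, the operators
\begin{align*}
y(f,e)&=l(f\diamond e)+l(f)l(Se)^*+l(Se\diamond Sf)^*,\\
y'(f,e)&=r(f\diamond e)+r(e)r(S^*f)^*+r(S^*e\diamond S^*f)^*
\end{align*}
belong to $M$ and $M'$ respectively. Both send $\Omega$ to $f\diamond e$.
\end{lem}

\begin{proof}
For arbitrary $f,e,h\in\cH$ and $v\in\cF_n$, formula \eqref{eq:ann} gives
\[
[r(h)^*,l(f\diamond e)]v=(1\otimes\langle h|)T_{n+1}\cdots T_2(1+T_1)\big((f\diamond e)\otimes v\big)=l(f)K(e,h)^*v .
\]
Let $\beta\in\dom S^*$. Using this identity and its adjoint, the commutators of the three terms of $y(f,e)$ with $s'(\beta)$ are
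\[
-l(f)K(e,S^*\beta)^*,\qquad l(f)K(Se,\beta)-K(f,S^*\beta)^*l(Se)^*,\qquad K(Sf,\beta)l(Se)^* .
\]
Their sum vanishes by \eqref{eq:K}, so $y(f,e)\in M''=M$.

In the same way $[l(g)^*,r(f\diamond e)]=r(e)K(g,f)$. The commutators of $s(\alpha)$ with the three terms of $y'(f,e)$ are then
\[
r(e)K(S\alpha,f),\qquad K(S\alpha,e)r(S^*f)^*-r(e)K(\alpha,S^*f)^*,\qquad-K(\alpha,S^*e)^*r(S^*f)^*,
\]
and again their sum vanishes.
\end{proof}

The parameter $t$ in the next statement will be used to compute the type.

\begin{prop}\label{prop:inf}
Assume $\dim\cH=\infty$. Let $t\in\mathbb R$ and let $(x_n)$ be a bounded sequence in $M$ such that $(\sigma_t(y)x_n-x_ny)\Omega\to0$ for all $y\in M$. Then $(x_n-\varphi(x_n)1)\Omega\to0$.
\end{prop}

\begin{proof}
Call a sequence of vectors \emph{Bessel} if it is the image of an orthonormal sequence under a bounded operator. Let $(\eta_k)$ be Bessel in $\cH^{\otimes a}$, where $a\in\{1,2\}$. The concatenation $\mu:\cH^{\otimes a}\otimes\cF\to\cF$ is bounded and $l(\eta_k)^*=(\langle\eta_k|\otimes1)\mu^*$. Hence
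\begin{equation}\label{eq:bessel}
\sum_k\|l(\eta_k)^*\xi\|^2\le C\|\xi\|^2\qquad(\xi\in\cF),
\end{equation}
and likewise for $r$. Here and below, $C$ does not depend on $\xi$ or on the integer $d$ introduced later.

Since $J\Delta J=\Delta^{-1}$, the spectral subspace of $\Delta$ for $(0,1]$ is infinite-dimensional. Choose an orthonormal basis $(e_k)$ of it such that each $e_k$ has spectral support in one of the intervals $(4^{-m-1},4^{-m}]$, $m\geq0$. Put $f_k=Je_k$. Let $B$ be the operator on this subspace which equals $2^m\Delta^{1/2}$ on the $m$-th piece, so that $\frac12\le B\le1$. Then
\begin{gather*}
Se_k=J\Delta^{1/2}e_k,\qquad S^*f_k=\Delta^{1/2}e_k,\\
Se_k\otimes Sf_k=JBe_k\otimes B^{-1}e_k,\qquad S^*e_k\otimes S^*f_k=JB^{-1}e_k\otimes Be_k .
\end{gather*}
These four sequences are Bessel, and $(1+T)^{-1}$ and $\Delta^{\mathrm it}$ preserve this property. Put
\[
\zeta_k=f_k\diamond e_k,\qquad\tilde\zeta_k=(\Delta^{\mathrm it}\otimes\Delta^{\mathrm it})\zeta_k,\qquad D_k=\sigma_t(y(f_k,e_k))-y'(f_k,e_k).
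\]
By compatibility $\sigma_t(y(f,e))=y(\Delta^{\mathrm it}f,\Delta^{\mathrm it}e)$. So Lemma \ref{lem:quad} and \eqref{eq:bessel} give
\[
D_k=l(\tilde\zeta_k)-r(\zeta_k)+G_k,\qquad\text{where}\quad\sum_k\|G_k\xi\|^2\le C\|\xi\|^2 .
\]

Define $\Lambda_k$ to be zero on $\cF_0\oplus\cF_1$ and to be the undeformed contraction $\langle\tilde\zeta_k|\otimes1$ on $\cF_n$ for $n\ge2$. By the first inequality in \eqref{eq:P}, the identity map $\cF_n\to\cH\otimes\cH\otimes\cF_{n-2}$ has norm at most $1/\omega_q$. As $(\tilde\zeta_k)$ is Bessel, we get $\sum_k\|\Lambda_k\xi\|^2\le C\|\xi\|^2$. Let $\Pi$ be the projection onto $\bigoplus_{n\ge2}\cF_n$, and let $c_k\ge\frac14$ be the squared norm of $\zeta_k$ in $\cH\otimes\cH$. Then $\Lambda_kl(\tilde\zeta_k)=c_k1$ and $\Pi\Lambda_kr(\zeta_k)=r(\zeta_k)\Lambda_k$, whence
\[
c_k\Pi=\Pi\Lambda_kD_k-\Pi\Lambda_kG_k+r(\zeta_k)\Lambda_k .
\]
The operators $\Lambda_k$ and $r(\zeta_k)$ are uniformly bounded. Applying this identity to $\xi$ and summing squared norms over $k\le d$, we obtain
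\begin{equation}\label{eq:gap}
d\,\|\Pi\xi\|^2\le C\sum_{k=1}^d\|D_k\xi\|^2+C\|\xi\|^2 .
\end{equation}

Let $\xi_n=x_n\Omega$. We have $x_ny(f_k,e_k)\Omega=x_ny'(f_k,e_k)\Omega=y'(f_k,e_k)\xi_n$, so $D_k\xi_n\to0$ for every $k$. Since $d$ is arbitrary in \eqref{eq:gap}, it follows that $\Pi\xi_n\to0$.

It remains to treat the component $h_n\in\cH$ of $\xi_n$. The hypothesis for $y=s(e_k)$ gives $(s(\Delta^{\mathrm it}e_k)-s'(e_k))\xi_n\to0$. Taking the component in $\cF_2$, we find $\Delta^{\mathrm it}e_k\otimes h_n-h_n\otimes e_k\to0$. Contracting the second leg with $e_k$ gives $h_n-\langle e_k,h_n\rangle\Delta^{\mathrm it}e_k\to0$. This holds for $k=1$ and $k=2$, and the vectors $\Delta^{\mathrm it}e_1$, $\Delta^{\mathrm it}e_2$ are orthogonal. Hence $h_n\to0$.
\end{proof}

In finite dimension there are too few quadratic elements, and we use longer words. Here we rely on the following consequence of the main theorem of \cite{ZY} and \cite[Theorem A]{Ne}: \emph{if $2\le\dim\cH<\infty$, then $M$ is a factor, and its type is as in Theorem \ref{thm:twisted} below.}

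\begin{prop}\label{prop:fin}
If $2\le\dim\cH<\infty$, then every central sequence in $M$ is trivial.
\end{prop}

\begin{proof}
For $\zeta\in\cF_n$ let $W(\zeta)\in M$ and $W'(\zeta)\in M'$ be the elements sending $\Omega$ to $\zeta$. By induction on $n$, they are polynomials of degree at most $n$ in the operators $s(\alpha)$ and $s'(\beta)$ respectively. Fix an orthonormal basis $(v^a_i)_i$ of each $\cF_a$. We first check the Wick formula
\begin{equation}\label{eq:wick2}
W(\zeta)=\sum_{a+b=n}\sum_{i,j}\langle v_i^a,W(\zeta)v_j^b\rangle\,l(v_i^a)l(v_j^b)^* .
\end{equation}
By \eqref{eq:ann}, $l(g)^*l(h)-\langle g,h\rangle$ is a linear combination of operators $l(g')l(h')^*$. So $W(\zeta)=\sum_{a+b\le n}\sum_{i,j}c^{ab}_{ij}\,l(v_i^a)l(v_j^b)^*$ for some scalars $c^{ab}_{ij}$. If all coefficients with smaller $a+b$ vanish, then $c^{ab}_{ij}=\langle v_i^a,W(\zeta)v_j^b\rangle$. But $W(\zeta)v_j^b=W'(v_j^b)\zeta$ has no component of degree below $n-b$. By induction the coefficients with $a+b<n$ vanish, which proves \eqref{eq:wick2}. The same formula holds for $W'$, with $r$ in place of $l$.

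For $a+b=n$, comparing components of degree $n$ gives
\[
\langle v_i^a,W(\zeta)v_j^b\rangle=\langle W'(v_j^b)^*v_i^a,\zeta\rangle=\langle v_i^a\otimes S_\Omega^*v_j^b,\zeta\rangle,
\]
and similarly $\langle v_i^a,W'(\zeta)v_j^b\rangle=\langle S_\Omega v_j^b\otimes v_i^a,\zeta\rangle$. So the Hilbert-Schmidt norms of these two coefficient matrices are
\begin{equation}\label{eq:coef}
\|(1\otimes\Delta_\Omega^{1/2})\mu_{a,b}^*\zeta\|\qquad\text{and}\qquad\|(\Delta_\Omega^{-1/2}\otimes1)\mu_{b,a}^*\zeta\| .
\end{equation}

We now choose $\zeta$ so that the modular operators in \eqref{eq:coef} are harmless. Let $V\subset\cH\otimes\cH$ be the space of fixed vectors of $\Delta\otimes\Delta$. It contains $e\otimes Je$ for every eigenvector $e$ of $\Delta$, so $\dim V\ge2$. Take $n=2p$ and
\[
E=P_n^{-1}(V^{\otimes p})\subset\cF_n,\qquad d=\dim E\ge2^p .
\]
A cut between two legs of $V^{\otimes p}$ splits at most one copy of $V$. Hence $V^{\otimes p}$ lies in the spectral subspaces of $\Delta^{\otimes a}\otimes1$ and $1\otimes\Delta^{\otimes b}$ for the interval $[\|\Delta\|^{-1},\|\Delta\|]$. For $\zeta\in E$ the same is true of
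\[
\mu_{a,b}^*\zeta=(P_a^{-1}\otimes P_b^{-1})P_n\zeta,
\]
because $P_k$ commutes with $\Delta^{\otimes k}$. Both norms in \eqref{eq:coef} are therefore at most $(C_q\|\Delta\|)^{1/2}\|\zeta\|$.

Let $\zeta_1,\dots,\zeta_d$ be an orthonormal basis of $E$ and put $X=\sum_kW'(\zeta_k)^*W(\zeta_k)$. The operators $K(g,h)$ are compact, so right annihilation operators commute with left creation operators in the Calkin algebra. By \eqref{eq:P}, the sums $\sum_il(v_i^a)l(v_i^a)^*$ and $\sum_ir(v_i^a)r(v_i^a)^*$ have norm at most $C_q$. Expand $X$ by the Wick formulas and apply Lemma \ref{lem:HS} in the Calkin algebra to each of the $(n+1)^2$ resulting sums. We obtain
\[
\|X\|_{\mathrm{ess}}\le C(2p+1)^2\sqrt d,
\]
with $C$ independent of $p$. Fix $p$ so large that $\|X\|_{\mathrm{ess}}\le d/2$.

Let $(x_m)$ be a central sequence. We may assume that $\varphi(x_m)=0$, and we put $\xi_m=x_m\Omega$. Weak cluster points of $(x_m)$ and of $(x_m^*x_m)$ are central, hence scalar. So $\xi_m\to0$ weakly, and $\|x_m\zeta_k\|^2-\|\xi_m\|^2\to0$ for each $k$. Moreover $W'(\zeta_k)\xi_m=x_m\zeta_k$ and $(W(\zeta_k)-W'(\zeta_k))\xi_m\to0$. Therefore
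\[
d\limsup_m\|\xi_m\|^2=\limsup_m|\langle\xi_m,X\xi_m\rangle|\le\frac d2\limsup_m\|\xi_m\|^2,
\]
and $\xi_m\to0$.
\end{proof}

The two propositions combine into the second main result.

\begin{thm}\label{thm:twisted}
Let $H\subset\cH$ be a standard subspace with $\dim\cH\ge2$, and let $T$ be a compatible, braided, crossing symmetric twist with $\|T\|<1$. Then every central sequence in $\mathcal L_T(H)$ is trivial, so $\mathcal L_T(H)$ is a full factor. If $G$ is the closed subgroup of $\mathbb R_+^*$ generated by the nonzero spectrum of $\Delta$, then $\mathcal L_T(H)$ is of type
\[
\mathrm{II}_1\ \text{ if }G=\{1\},\qquad\mathrm{III}_\lambda\ \text{ if }G=\lambda^{\mathbb Z}\text{ with }0<\lambda<1,\qquad\mathrm{III}_1\ \text{ if }G=\mathbb R_+^* .
\]
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{prop:inf} with $t=0$ and from Proposition \ref{prop:fin}. In finite dimension the type is given by the result quoted above, so let $\dim\cH=\infty$.

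If $\sigma_t=\operatorname{Ad}u$ for a unitary $u\in M$, then Proposition \ref{prop:inf} applies to the constant sequence $u$ and shows that $u$ is a scalar. Hence Connes' invariant is
\[
T(M)=\{t:\sigma_t=\mathrm{id}\}=\{t:\Delta^{\mathrm it}=1\},
\]
which is the annihilator of $G$. If $G=\{1\}$, then $\varphi$ is a trace on the infinite-dimensional factor $M$. Otherwise $T(M)\ne\mathbb R$, so $M$ is of type III. A full factor is not of type $\mathrm{III}_0$ \cite{Co74}. The invariant $T(M)$ equals $\frac{2\pi}{\log\lambda}\mathbb Z$ in type $\mathrm{III}_\lambda$ with $0<\lambda<1$, and $\{0\}$ in type $\mathrm{III}_1$ \cite{Co73}. This determines the type.
\end{proof}

Neither the bound on the dimension nor the bound on $\|T\|$ can be dropped. For $\dim\cH=1$ the algebra is abelian. For $\dim\cH=\infty$, $\Delta=1$ and $T$ equal to minus the flip, it is the hyperfinite $\mathrm{II}_1$ factor.

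\end{document}
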